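\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Weyl law for energy Laplacians on finitely ramified fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a post-critically finite self-similar set with a regular harmonic structure. Let $\mu$ be its Kusuoka measure or, more generally, a finite sum of energy measures of harmonic functions, and let $\N(\lambda)$ count the eigenvalues below $\lambda$ of the Laplacian associated with $\mu$. We prove that $\N(\lambda)/\lambda^{s/2}$ has a positive finite limit, for a suitable $s\in[1,2)$, if the harmonic extension matrices are irreducible and non-arithmetic. This covers the Sierpi\'nski gaskets of all dimensions and levels. For invertible, strongly irreducible and proximal matrices we obtain a remainder $O(\lambda^{s/2-\varepsilon})$, which is new even for the classical gasket. The proofs use transfer operators of Guivarc'h--Le Page type and a version of Dolgopyat's method.
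\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Throughout, $K=\bigcup_{j=1}^NF_j(K)$ is a connected post-critically finite self-similar set. Its boundary $V_0$ has $d+1\ge2$ points, and $V_1=\bigcup_jF_j(V_0)$. We fix a regular harmonic structure with weights $r_j\in(0,1)$, see \cite[Chapter 3]{Ki1}. It determines an energy $\E$ on an algebra $\F\subseteq C(K)$. A continuous function $u$ belongs to $\F$ if and only if all $u\circ F_j$ do, and then
\begin{equation}\label{ss}
\E(u)=\sum_{j=1}^Nr_j^{-1}\E(u\circ F_j).
\end{equation}
The space $\F_0=\{u\in\F:u|_{V_0}=0\}$, with the inner product $\E$, is a Hilbert space compactly embedded in $C(K)$. Functions orthogonal to $\F_0$ are called harmonic. Modulo constants they form a $d$--dimensional Euclidean space $H$ with $|h|^2=\E(h)$. The \textbf{harmonic extension matrices} are the operators $A_jh=h\circ F_j$ on $H$.

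The energy measure of $h\in H$ is defined by
\[
\int u\,d\mu_h=\E(uh,h)-\tfrac12\E(u,h^2),\qquad u\in\F.
\]
It is positive, quadratic in $h$, of mass $|h|^2$, and it has no atoms \cite[Theorem 4.3.8]{CF}. For an operator $B$ on $H$ and an orthonormal basis $h_1,\dots,h_d$ put $\mu_B=\sum_l\mu_{Bh_l}$. This measure depends only on $BB^*$, and every finite sum of measures $\mu_h$ has this form. The choice $B=I$ gives the \textbf{Kusuoka measure} \cite{Ku}. The Dirichlet eigenvalue problem for the \textbf{energy Laplacian} is
\[
u\in\F_0,\qquad \E(u,v)=\lambda\int uv\,d\mu_B\quad\mbox{for every }v\in\F_0 .
\]
Let $\N_B(\lambda)$ be the number of its eigenvalues smaller than $\lambda$. Neumann conditions would change this number by at most $d+1$.

Our purpose is to establish Weyl's law
\begin{equation}\label{weyl}
\N_B(\lambda)\sim\mathrm{const}\cdot\lambda^{s/2},\qquad\mbox{as }\lambda\to\infty,
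\end{equation}
and to estimate the error in it.

For a self-similar measure in place of $\mu_B$, the problem was solved by Kigami and Lapidus \cite{KL} with the classical renewal theorem. In their lattice case a periodic factor appears, and for the standard Laplacian on the Sierpi\'nski gasket it is not constant \cite{FS}. Energy measures are governed by products of the matrices $A_j$ instead of products of numbers, so that argument does not apply to them.

The Kusuoka measure is the volume of Kigami's measurable Riemannian structure on the gasket \cite{Ki2}. The spectrum of its Laplacian was studied numerically in \cite{AHS}, and the Laplacian on gaskets of higher level was considered in \cite{OT}. The work closest to ours is due to Kajino. For the classical gasket he found the order of growth of the counting function \cite{Ka1}, and he announced \eqref{weyl}, with a constant proportional to a Hausdorff measure, in \cite{Ka2}. For that fractal the existence of the limit in Theorem \ref{thm1} is therefore his result. He also obtained a Weyl law for a Laplacian on the Apollonian gasket by means of Kesten's renewal theorem \cite{Ke}, see \cite{Ka3}. To our knowledge, \eqref{weyl} has remained open for the other Sierpi\'nski gaskets, and no estimate of the remainder was known for any of them, including the classical one.

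\medskip
We now collect the notation used in the paper. For a word $w=w_1\dots w_n$ in the letters $1,\dots,N$ let $|w|=n$ and $A_w=A_{w_1}\cdots A_{w_n}$. A set of words is prefix-free (suffix-free) if none of its elements is a proper prefix (suffix) of another one. The singular values of a matrix $M$ are $\|M\|=\sigma_1(M)\ge\sigma_2(M)\ge\dots$, and
\[
q(M)=\sigma_2(M)/\sigma_1(M)=\|\wedge^2M\|/\|M\|^2,
\]
with $q(M)=0$ if the rank of $M$ is at most one. Points of the projective space $\PP$ of $H$ are represented by unit vectors, their distance is $\delta(x,y)=|x\wedge y|$, and $M\cdot x=Mx/|Mx|$. The letters $c,C$ denote positive constants which may change from line to line.

A matrix is \textbf{proximal} if it has a nonzero simple eigenvalue, called dominant, whose modulus exceeds the moduli of all other eigenvalues. We work with two conditions.
\begin{itemize}
\item[\textbf{(I)}] The only subspaces invariant under all $A_j$ are $\{0\}$ and $H$. The logarithms of the spectral radii of the proximal products $A_w$ generate a dense subgroup of $\R$.
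\item[\textbf{(II)}] We have $d\ge2$, all $A_j$ are invertible, and some $A_w$ is proximal. No finite union of nonzero proper subspaces is invariant under all $A_j$.
\end{itemize}
By a theorem of Guivarc'h and Urban \cite{GU} (see also \cite[Section 2]{GL}), (II) implies (I) for any family of matrices. Condition (I) allows singular matrices. Reducible and arithmetic families are not treated here.

The exponent in \eqref{weyl} is the unique $s>0$ such that
\begin{equation}\label{defs}
\lim_{n\to\infty}\Big(\sum_{|w|=n}\|A_w\|^s\Big)^{1/n}=1 .
\end{equation}
Our first result is the following.

\begin{thm}\label{thm1}
Assume condition \textup{(I)}. Then $1\le s<2$, and there are $c_*\in(0,\infty)$ and a probability measure $\nu^*$ on $\PP$ such that for every $B\ne0$
\[
\lim_{\lambda\to\infty}\frac{\N_B(\lambda)}{\lambda^{s/2}}=c_*\,e(B),\qquad\mbox{where}\quad e(B)=\int_{\PP}|B^*y|^s\,d\nu^*(y)>0 .
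\]
In particular, for the Kusuoka measure $\N_I(\lambda)\sim c_*\lambda^{s/2}$.
\end{thm}

The second result gives a power saving.

\begin{thm}\label{thm2}
Assume condition \textup{(II)}. There are $\varepsilon>0$ and $C<\infty$ such that for all $\lambda\ge1$ and all $B$ with $\|B\|=1$
\[
\big|\N_B(\lambda)-c_*\,e(B)\lambda^{s/2}\big|\le C\lambda^{s/2-\varepsilon}.
\]
\end{thm}

Thus the $n$--th eigenvalue equals $(n/c_*e(B))^{2/s}(1+O(n^{-\varepsilon'}))$ for some $\varepsilon'>0$. We do not compute $\varepsilon$.

The main examples are the gaskets $SG^d_\ell$, $d,\ell\ge2$. They are generated by the homotheties of ratio $1/\ell$ which map a $d$--simplex onto the upright cells of its subdivision of level $\ell$. The classical gasket is $SG^2_2$.

\begin{cor}\label{cor}
The standard harmonic structure on $SG^d_\ell$ satisfies \textup{(I)} for all $d,\ell\ge2$, so Weyl's law holds. If the matrices $A_j$ are invertible, then it satisfies \textup{(II)}, so the remainder is $O(\lambda^{s/2-\varepsilon})$.
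\end{cor}

Invertibility for $\ell=2$ is visible in the proof of the corollary. For $d=2$ it is a theorem of Tsougkas \cite{T}, see also \cite{CQ}. The case of all dimensions is the subject of the recent preprint \cite{ND}. Only the remainder for $d,\ell\ge3$ depends on that preprint.

Section \ref{TO} contains the spectral theory needed for Theorem \ref{thm1}. It follows Guivarc'h and Le Page \cite{GL}, but we give proofs because our matrices may be singular. In Section \ref{CF} we derive an approximate linear equation for the counting function by bracketing, as in \cite{KL}. We solve it with the resolvent of a transfer operator, in the spirit of Lalley \cite{La}. The hardest step is a bound for this resolvent at high frequencies, proved in Section \ref{DM} by a variant of Dolgopyat's method \cite{D}. Li \cite{Li} obtained a bound of this kind for split semisimple groups near the imaginary axis, whereas we need the line $\Re z=s\ge1$. Our argument measures regularity by mean oscillation on cylinders, and so needs neither uniform contraction nor a doubling property.

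\section{Transfer operators}\label{TO}

In this section and the next one we assume (I). A function $f$ on $H$ is called $z$--homogeneous if $f(0)=0$ and $f(tx)=|t|^zf(x)$ for real $t\ne0$. Such functions are identified with functions on $\PP$. Put $\rho=\max_jr_j^{1/2}<1$. By \eqref{ss} we have $\sum_j|A_jx|^2\le\rho^2|x|^2$, and in particular $\|A_j\|\le\rho$.

\begin{lem}\label{eig}
Equation \eqref{defs} has a unique solution, and $1\le s<2$. There are probability measures $\nu,\nu^*$ on $\PP$ such that for every nonnegative $s$--homogeneous Borel function $f$
\begin{equation}\label{nu}
\sum_j\int f(A_j\xi)\,d\nu(\xi)=\int f\,d\nu,\qquad\sum_j\int f(A_j^*y)\,d\nu^*(y)=\int f\,d\nu^* .
\end{equation}
For a matrix or a column vector $M$ let $e(M)=\int|M^*y|^s\,d\nu^*(y)$. Then $\sum_je(A_jM)=e(M)$ and $e(M)\asymp\|M\|^s$. For matrices we also have $\int|M\xi|^s\,d\nu(\xi)\asymp\|M\|^s$.
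\end{lem}

\begin{proof}
Let $\kappa(t)$ be the limit in \eqref{defs} with $t$ in place of $s$. Clearly $\kappa(2)\le\rho^2$. The interval $h(K)$ is covered by the ranges of $h$ on the cells of level $n$, so $\operatorname{osc}h\le\sum_{|w|=n}\operatorname{osc}A_wh$. Since the oscillation is a norm on $H$, we get $\kappa(1)\ge1$. By H\"older's inequality $\log\kappa$ is finite and convex on $(0,\infty)$. It is strictly decreasing because $\|A_j\|\le\rho$. This proves the first assertion.

By irreducibility the $A_j^*$ have no common kernel. The Schauder--Tychonoff theorem then gives a probability measure $\nu^*$ satisfying the second identity in \eqref{nu} with a factor $\kappa>0$ on the right. Hence $\sum_je(A_jM)=\kappa e(M)$. The vectors with $e(x)=0$ form a proper invariant subspace, so $e(x)\asymp|x|^s$ and $e(M)\asymp\|M\|^s$. It follows that $\sum_{|w|=n}\|A_w\|^s\asymp\kappa^n$, so $\kappa=1$. The measure $\nu$ is obtained in the same way.
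\end{proof}

Iterating these identities, we see that $\sum_{|w|=n}\|A_w\|^s\asymp1$ and that
\begin{equation}\label{pre}
\sum_{w\in\A}\int f(A_w\xi)\,d\nu(\xi)\le\int f\,d\nu\qquad\mbox{for prefix-free }\A .
\end{equation}
For suffix-free $\A$ the same inequality holds with $A_w^*$ and $\nu^*$, and $\sum_{w\in\A}e(A_wx)\le e(x)$.

Fix $\alpha=1/6$. The martingale argument in the next proof is standard for products of random matrices, compare \cite{GL,BFPP}.

\begin{lem}\label{gap}
There is $\theta\in(0,1)$ such that $\sum_{|w|=n}\|A_w\|^sq(A_w)^\alpha\le C\theta^n$ for every $n$.
\end{lem}

\begin{proof}
The summand equals $\|A_w\|^{s-2\alpha}\|\wedge^2A_w\|^\alpha$, which is submultiplicative. So it is enough to show that the sums tend to $0$.

Consider the Markov chain with $M_0=I$ which moves from $M$ to $A_jM$ with probability $e(A_jM)/e(M)$. For fixed $x$, the sequence $m_n=e(M_nx)/e(M_n)$ is a bounded martingale. For every word $u$ we have $\sum_n\mathbb E|m_{n+|u|}-m_n|^2<\infty$, and therefore almost surely
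\[
\frac{|e(A_uM_nx)-m_ne(A_uM_n)|}{e(M_n)}\le\mathbb E\big(|m_{n+|u|}-m_n|\ \big|\ M_0,\dots,M_n\big)\longrightarrow0 .
\]
Thus, almost surely, every limit point $M$ of $M_n/\|M_n\|$ satisfies
\[
e(TMx)\,e(M)=e(Mx)\,e(TM)\qquad\mbox{for all }x\in H,
\]
whenever $T$ is a limit of scalar multiples of products $A_u$. Let $\Pi$ be the dominant spectral projection of a proximal product. By irreducibility $\Pi A_vM\ne0$ for some $v$. With $T=\Pi A_v$ we get $\ker TM\subseteq\ker M$, so $M$ has rank one. Hence $q(M_n)\to0$ almost surely, and $\sum_{|w|=n}e(A_w)q(A_w)^\alpha=\mathbb E\,q(M_n)^\alpha\to0$.
\end{proof}

Let $\B$ be the space of complex $\alpha$--H\"older functions on $\PP$, with the norm $\|f\|_\B=|f|_\infty+[f]_\alpha$. For $z=a+ib$ with $1/2\le a\le3$ we extend $f\in\B$ to a $z$--homogeneous function and put
\[
L_zf(x)=\sum_jf(A_jx).
\]
Let $x,y$ be unit vectors with $|Mx|\ge|My|>0$. Then
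\begin{equation}\label{proj}
\delta(M\cdot x,M\cdot y)\le\frac{\|M\|^2q(M)}{|Mx||My|}\,\delta(x,y).
\end{equation}
We estimate $f(Mx)-f(My)$ by changing first the factor $|Mx|^z$ and then the point of $\PP$. Since $a\ge2\alpha$, this gives
\[
|f(Mx)-f(My)|\le\|M\|^a\big(C|z||f|_\infty+q(M)^\alpha[f]_\alpha\big)\delta(x,y)^\alpha ,
\]
and the estimate remains true if $My=0$. Summing over words we obtain
\begin{equation}\label{crude}
\|L_z^n\|_\B\le C|z|\sum_{|w|=n}\|A_w\|^a .
\end{equation}
For $a=s$, Lemma \ref{gap} gives in addition
\begin{equation}\label{LY}
|L_z^nf|_\infty\le C|f|_\infty,\qquad\|L_z^nf\|_\B\le C\theta^n\|f\|_\B+C|z||f|_\infty .
\end{equation}
The map $z\mapsto L_z$ is locally bounded and pointwise holomorphic, hence holomorphic.

\begin{prop}\label{res}
The resolvent $(I-L_z)^{-1}$ is holomorphic for $s<a<3$ and continues meromorphically to a neighbourhood of the line $a=s$. It has no pole on this line except at $z=s$. The functions fixed by $L_s$ are the multiples of $e$.
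\end{prop}

\begin{proof}
For $a>s$, \eqref{crude} gives $\|L_z^n\|_\B\le C|z|\rho^{n(a-s)}$. For $a=s$, \eqref{LY} and Hennion's theorem \cite{H} show that the essential spectral radius of $L_z$ is at most $\theta$. Thus $I-L_z$ is a Fredholm operator of index zero near the line, and the continuation follows from the analytic Fredholm theorem.

Suppose that $a=s$ and $L_zf=f$, with $\max|f|/e=1$. Let $Z=\{x\ne0:|f(x)|=e(x)\}$. For $x\in Z$, compare $f(x)=\sum_{|w|=n}f(A_wx)$ with $e(x)=\sum_{|w|=n}e(A_wx)$. This yields
\[
f(A_wx)=\frac{f(x)}{e(x)}\,e(A_wx)\qquad\mbox{for every }w .
\]
So $Z\cup\{0\}$ is invariant and spans $H$. Let $A_w$ be proximal, with dominant eigenvalue $\lambda$ and projection $\Pi$. Choose $x\in Z$ with $\Pi x\ne0$. Since $\lambda^{-n}A_w^nx\to\Pi x$, the dominant eigenvector belongs to $Z$. The displayed identity applied to it gives $|\lambda|^{ib}=1$. By (I) we conclude that $b=0$.

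Finally, let $f$ be real and $L_sf=f$. Apply the above to the positive functions $Ce\pm f$. It shows that $f/e$ attains both its maximum and its minimum at a dominant eigenvector, so $f/e$ is constant.
\end{proof}

\section{An equation for the counting function}\label{CF}

Put $\Phi(B)=\N_B(1)$, so that $\N_B(\lambda)=\Phi(\sqrt\lambda B)$. The number $\Phi(B)$ is the largest dimension of a subspace of $\F_0$ on which the form $\int u^2d\mu_B-\E(u)$ is positive definite. For $x\in H$ we define $\Phi(x)$ in the same way with the measure $\mu_x$. Let $m_0=\#(V_1\setminus V_0)$.

\begin{lem}\label{brack}
For every $B$, and likewise for every vector, $0\le\Phi(B)-\sum_j\Phi(A_jB)\le m_0$.
\end{lem}

\begin{proof}
The functions vanishing on $V_1$ form a subspace of codimension $m_0$ in $\F_0$. The map $u\mapsto(u\circ F_j)_j$ identifies it with $\F_0^N$. By \eqref{ss} and the definition of energy measures,
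\[
\int u^2d\mu_B-\E(u)=\sum_jr_j^{-1}\Big(\int(u\circ F_j)^2d\mu_{A_jB}-\E(u\circ F_j)\Big).
\]
So the positive index of the form on that subspace equals $\sum_j\Phi(A_jB)$.
\end{proof}

Let $\beta_1(x)\ge\beta_2(x)\ge\dots$ be the singular values of the natural map $\F_0\to L^2(\mu_x)$. Then $\Phi(x)=\#\{k:\beta_k(x)>1\}$. For fixed $u$ the function $x\mapsto(\int u^2d\mu_x)^{1/2}$ is a seminorm, so by the minimax principle
\begin{equation}\label{lip}
|\beta_k(x)-\beta_k(y)|\le\beta_1(x-y)\le C|x-y| .
\end{equation}
Moreover, $\beta_1$ is a norm, because $\mu_x$ has no atoms and $\F_0$ has no common zero outside $V_0$. Hence there are $\kappa_0,\kappa_1>0$ such that $\Phi(x)=0$ for $|x|<\kappa_0$ and $\Phi(x)\ge1$ for $|x|\ge\kappa_1$. The function $R(x)=\Phi(x)-\sum_j\Phi(A_jx)$ takes values in $[0,m_0]$ and vanishes for $|x|<\kappa_0$. By iteration,
\begin{equation}\label{pot}
\Phi(x)=\sum_wR(A_wx),
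\end{equation}
where the sum runs over all words.

\begin{lem}\label{order}
We have $\Phi(x)\le C|x|^s$ for all $x$, and $\Phi(x)\ge c|x|^s$ for $|x|\ge\kappa_1$.
\end{lem}

\begin{proof}
For $\kappa>0$ and $l\ge0$ let $\A_l=\{w:\kappa\rho^{-l}\le|A_wx|<\kappa\rho^{-l-1}\}$. This set is suffix-free, so $\#\A_l\le C\rho^{ls}(|x|/\kappa)^s$. With $\kappa=\kappa_0$, the upper bound follows from \eqref{pot}.

Now take $\kappa=\kappa_1\le|x|$. The set $T=\bigcup_l\A_l$ is finite and closed under taking suffixes. The numbers $e(A_{jw}x)$ with $w\in T$ and $jw\notin T$ are bounded by a constant and add up to $e(x)$. Thus $\#T\ge c|x|^s$. The layers with $l$ larger than a suitable constant contribute at most a half of this, so $\#\A_l\ge c|x|^s$ for some $l$. By Lemma \ref{brack}, $\Phi(x)\ge\sum_{w\in\A_l}\Phi(A_wx)\ge\#\A_l$.
\end{proof}

Although $R$ is discontinuous, its Mellin transform along rays is regular.

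\begin{lem}\label{mellin}
The function $\widehat R_z(x)=\int_0^\infty R(tx)t^{-z-1}dt$ belongs to $\B$, with norm bounded uniformly in $1/2\le a\le3$, and is holomorphic in $z$. For $s<a<3$,
\begin{equation}\label{zeta}
\zeta_z(x):=\int_0^\infty\Phi(tx)t^{-z-1}dt=(I-L_z)^{-1}\widehat R_z(x).
\end{equation}
\end{lem}

\begin{proof}
Let $|x|,|y|\le1$ and $T\ge1$. At most $CT^s$ indices $k$ satisfy $\max\{\beta_k(x),\beta_k(y)\}>1/T$. Hence by \eqref{lip}
\[
\int_0^T|\Phi(tx)-\Phi(ty)|\,t^{-2}dt\le CT^s|x-y| .
\]
The same bound then holds for $R$. Since $R$ is bounded and vanishes near $0$, for unit vectors we obtain
\[
|\widehat R_z(x)-\widehat R_z(y)|\le CT^{5/2}|x-y|+CT^{-1/2}.
\]
The choice $T=|x-y|^{-1/3}$ gives the H\"older exponent $1/6$. Boundedness and holomorphy are clear. The function $\widehat R_z$ is $z$--homogeneous, so \eqref{pot} yields $\zeta_z=\sum_{n\ge0}L_z^n\widehat R_z$.
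\end{proof}

The last lemma of this section reduces matrices to vectors. Write the singular value decomposition as $M=\sum_l\sigma_ly_lv_l^*$, with orthonormal bases $(y_l)$ and $(v_l)$, and put $x(M)=\sigma_1y_1$.

\begin{lem}\label{rank}
For every $M$ and $0<\eta\le1$,
\[
\Phi(x(M))\le\Phi(M)\le\Phi\big((1+\eta)x(M)\big)+C\eta^{-1}\sigma_2(M)^s .
\]
\end{lem}

\begin{proof}
We may assume $d\ge2$. We have $\mu_M=\sum_l\mu_{\sigma_ly_l}$, which gives the first inequality. Put $\tau_1=(1+\eta)^{-2}$ and $\tau_l=(1-\tau_1)/(d-1)\ge c\eta$ for $l\ge2$. The form $\int u^2d\mu_M-\E(u)$ is the sum of the forms $\int u^2d\mu_{\sigma_ly_l}-\tau_l\E(u)$. The $l$--th of them is nonpositive on a subspace of codimension $\Phi(\tau_l^{-1/2}\sigma_ly_l)$. It remains to intersect these subspaces and to use Lemma \ref{order} and $s<2$.
\end{proof}

\section{Application of Dolgopyat's method}\label{DM}

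In this section we assume (II), which is then satisfied by the adjoint family as well. We put $p_u(x)=e(A_ux)/e(x)$. For each $n$ and $x\ne0$ this is a probability distribution on the words of length $n$, and $p_u(x)\le C\|A_u\|^s$. Our goal is Proposition \ref{dol}.

\subsection{Some nondegeneracy estimates}

\begin{lem}\label{two}
There is $t_0\in(0,1)$ such that for all unit vectors $p,p'$ the set
\[
\{\xi\in\PP:|\ip p\xi|>t_0,\ |\ip{p'}\xi|>t_0\}
\]
has measure at least $t_0$ with respect to $\nu$ and with respect to $\nu^*$.
\end{lem}

\begin{proof}
By \eqref{nu} the support of $\nu$ is invariant under the $A_j$. So is the smallest finite union of subspaces containing it, which must therefore be $H$. Hence $\nu$ charges the complement of any two hyperplanes. The uniform bound follows by compactness and Fatou's lemma. The same applies to $\nu^*$.
\end{proof}

\begin{lem}\label{proper}
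For every unit vector $x$, every $n$ and $0<r\le1/2$,
\[
\sum_{|u|=n,\ |A_ux|\le r\|A_u\|}\|A_u\|^s\le\frac C{\log(1/r)} .
\]
\end{lem}

\begin{proof}
Call the sum $S$ and take $r'\in[r,1/2]$. Let $\A$ consist of the words $v$ with $|A_vx|\le r'\|A_v\|$ which have no proper suffix with this property. Every word counted in $S$ ends with an element of $\A$, so $S\le C\sum_{v\in\A}\|A_v\|^s$. By invertibility, $|A_vx|\ge cr'\|A_v\|$ for $v\in\A$.

By Lemma \ref{two}, the $y$ with $|A_v^*y|\ge t_0\|A_v\|$ and $|\ip y{A_vx}|\ge t_0|A_vx|$ form a set of $\nu^*$--measure at least $t_0$. For such $y$ the point $A_v^*\cdot y$ lies in
\[
E(r')=\{y'\in\PP:ct_0r'\le|\ip{y'}x|\le r'/t_0\}.
\]
Since $\A$ is suffix-free, the analogue of \eqref{pre} for $\nu^*$ gives $S\le C\nu^*(E(r'))$. There are at least $c\log(1/r)$ values of $r'$ for which the sets $E(r')$ are disjoint.
\end{proof}

Lemma \ref{gap} and Markov's inequality also give
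\begin{equation}\label{thin}
\sum_{|u|=n,\ q(A_u)>\theta^n}p_u(x)\le C\theta^{(1-\alpha)n}.
\end{equation}
Put $\Delta_u(y)=\|\wedge^2A_u\|/|A_uy|^2$. For $M=\sum_l\sigma_ly_lv_l^*$ we have $\|A_uM\|\ge|A_uy_1|\,\|M\|$, so
\begin{equation}\label{qq}
q(A_uM)\le\Delta_u(y_1)\,q(M).
\end{equation}

\begin{lem}\label{contr}
There are $k\ge1$, $\gamma\in(0,1/3]$ and $\theta_1\in(0,1)$ such that for all unit vectors $x,y$
\[
\sum_{|u|=k}p_u(x)\Delta_u(y)^\gamma\le\theta_1^2 .
\]
\end{lem}

\begin{proof}
We always have $|\log\Delta_u(y)|\le Ck$. By Lemma \ref{proper} with $r=\theta^{k/4}$ and by \eqref{thin}, we have $\Delta_u(y)\le\theta^{k/2}$ outside a set of words of probability $O(1/k)$. So the mean of $\log\Delta_u(y)$ is at most $-1$ for large $k$, uniformly in $x$ and $y$. Fix such a $k$, take $\gamma$ small, and use $\exp(t)\le1+t+t^2$ for $|t|\le1$.
\end{proof}

\subsection{Mean oscillation on cylinders}

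Let $z=s+ib$ with $|b|\ge1$. We extend a bounded function $g$ on $\PP$ to an $ib$--homogeneous one and put $Qg=L_z(eg)/e$. Thus
\[
Q^ng(x)=\sum_{|u|=n}p_u(x)g(A_ux).
\]
Let $\|g\|_2^2=\int|g|^2e\,d\nu$. By \eqref{nu},
\begin{equation}\label{var}
\|g\|_2^2-\|Q^ng\|_2^2=\sum_{|u|=n}\int|g(A_ux)-Q^ng(x)|^2e(A_ux)\,d\nu(x)\ge0 .
\end{equation}
For a word $w$ let $g_w$ be the mean of $g(A_w\cdot\xi)$ with respect to the measure $e(A_w\xi)\,d\nu(\xi)$. Define
\[
\V_w(g)=\int|g(A_w\cdot\xi)-g_w|^2e(A_w\xi)\,d\nu(\xi),\qquad\V(g)^2=\sup_\A\sum_{w\in\A}\frac{\V_w(g)}{q(A_w)^\gamma},
\]
where the supremum runs over prefix-free sets. Then $\V$ is a seminorm. By Jensen's inequality and \eqref{pre},
\begin{equation}\label{means}
\sum_{w\in\A}|g_w|^2\|A_w\|^s\le C\|g\|_2^2\qquad\mbox{for prefix-free }\A .
\end{equation}
For $M=\sum_l\sigma_ly_lv_l^*$ we have $\delta(M\cdot\xi,y_1)\le\sigma_2/|M\xi|$. Replacing $g_w$ by the value of $g$ at $y_1$, we obtain
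\begin{equation}\label{hol}
\V_w(g)\le C[g]_{\gamma/2}^2\,q(A_w)^\gamma\|A_w\|^s,
\end{equation}
where $[g]_{\gamma/2}$ is the H\"older constant of exponent $\gamma/2\le\alpha$. In particular, $\V(g)\le C\|g\|_\B$.

\begin{lem}\label{LY2}
For every $n$ we have $\V(Q^{nk}g)\le\theta_1^n\V(g)+C_1|b|^{\gamma/2}\|g\|_2$, with $C_1$ independent of $n$ and $b$.
\end{lem}

\begin{proof}
As $Q$ does not increase $\|\cdot\|_2$, it suffices to consider $n=1$. Let $\A$ be prefix-free. For $w\in\A$ define a function on $\PP$ by
\[
G^w(x)=\sum_{|u|=k}p_u(x)|A_ux|^{ib}g_{uw},
\]
and put $t_u=(q(A_{uw})/q(A_w))^\gamma$. By \eqref{qq} and Lemma \ref{contr}, $\sum_up_u(x)t_u\le\theta_1^2$ for every $x$. For $x=A_w\cdot\xi$ the Cauchy--Schwarz inequality gives
\[
|Q^kg(x)-G^w(x)|^2\le\theta_1^2\sum_{|u|=k}p_u(x)\,t_u^{-1}|g(A_{uw}\cdot\xi)-g_{uw}|^2 .
\]
Multiply by $e(A_w\xi)$, integrate, and use $p_u(x)e(A_w\xi)=e(A_{uw}\xi)$. We get
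\[
\frac{\V_w(Q^kg-G^w)}{q(A_w)^\gamma}\le\theta_1^2\sum_{|u|=k}\frac{\V_{uw}(g)}{q(A_{uw})^\gamma}.
\]
The function $e$ is Lipschitz on $\PP$ because $s\ge1$. So $G^w$ is bounded by $\max_u|g_{uw}|$ and has Lipschitz constant at most $C|b|\max_u|g_{uw}|$. Since $k$ is fixed, $\|A_{uw}\|\asymp\|A_w\|$, and \eqref{hol} yields
\[
\frac{\V_w(G^w)}{q(A_w)^\gamma}\le C|b|^\gamma\sum_{|u|=k}|g_{uw}|^2\|A_{uw}\|^s .
\]
The words $uw$ with $|u|=k$ and $w\in\A$ form a prefix-free set. Now sum over $w$, and apply \eqref{means} and Minkowski's inequality.
\end{proof}

\subsection{Cancellation}

\begin{lem}\label{canc}
There is $\theta_2<1$ such that for all sufficiently large $m$ and $|b|$, and all bounded $g$,
\[
\|Q^mg\|_2\le\theta_2\|g\|_2+\theta^{\gamma m/2}|b|^{-\gamma/2}\V(g).
\]
\end{lem}

\begin{proof}
The constants in this proof do not depend on $m$, $b$ or $g$. Call a word $u$ of length $m$ \emph{good for} $y\ne0$ if $|A_uy|\ge t\|A_u\||y|$ and $q(A_u)\le\theta^m$. By Lemma \ref{proper} and \eqref{thin} we can fix $t\in(0,1)$ with the following property. For large $m$ and all $x,y$, the words good for $y$ have probability at least $3/4$ with respect to $p_u(x)$. We also require that $\theta^m\le t^2/2$.

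Put $\tau=tt_0/4$. Let $\A$ be the set of words $w$ with $q(A_w)\le\tau/|b|$ which have no proper prefix with this property. By invertibility, $q(A_w)\ge c/|b|$ for $w\in\A$. By Lemma \ref{gap}, the total weight $\sum\|A_w\|^s$ of the words of length $n$ with no prefix in $\A$ tends to $0$. So equality holds in \eqref{pre} for functions bounded on $\PP$. Writing $g'=Q^mg$, we have
\begin{equation}\label{split}
\|g'\|_2^2=\sum_{w\in\A}\int|g'(A_w\xi)|^2e(A_w\xi)\,d\nu(\xi).
\end{equation}

For $w\in\A$ write $M=A_w=\sum_l\sigma_ly_lv_l^*$, and let $\G_w$ be the set of words good for $y_1$. For $u\in\G_w$ put
\[
D_{u,w}=\int\big|g'(M\xi)-g_{uw}|A_uM\xi|^{ib}\big|^2e(A_uM\xi)\,d\nu(\xi).
\]
By \eqref{qq} we have $q(A_{uw})\le C\theta^m/|b|$. Insert $g(A_uM\xi)$ between the two terms, and use \eqref{pre}, \eqref{var} and the definition of $\V$. This gives
\begin{equation}\label{up}
\sum_{w\in\A}\sum_{u\in\G_w}D_{u,w}\le2\big(\|g\|_2^2-\|g'\|_2^2\big)+C\theta^{\gamma m}|b|^{-\gamma}\V(g)^2 .
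\end{equation}
We claim that for every $w\in\A$
\begin{equation}\label{low}
\int|g'(M\xi)|^2e(M\xi)\,d\nu(\xi)\le C\sum_{u\in\G_w}D_{u,w}.
\end{equation}
Together with \eqref{split} and \eqref{up} this yields
\[
\|g'\|_2^2\le C\big(\|g\|_2^2-\|g'\|_2^2\big)+C\theta^{\gamma m}|b|^{-\gamma}\V(g)^2,
\]
which proves the lemma with $\theta_2^2=C/(1+C)$.

It remains to prove \eqref{low}. For every $\xi$ we have $e(M\xi)\le\frac43\sum_{u\in\G_w}e(A_uM\xi)$. Hence it is enough to show that
\begin{equation}\label{low2}
\|M\|^s\sum_{u\in\G_w}|g_{uw}|^2\|A_u\|^s\le C\sum_{u\in\G_w}D_{u,w}.
\end{equation}

Let $X=\{\xi:|\ip{v_1}\xi|>t_0\}$, so that $\nu(X)\ge t_0$. For $\xi\in X$,
\[
M\xi=\sigma_1\ip{v_1}\xi\,(y_1+h(\xi)),\qquad h(\xi)=\sum_{l\ge2}\frac{\sigma_l}{\sigma_1}\frac{\ip{v_l}\xi}{\ip{v_1}\xi}\,y_l,\qquad|h(\xi)|\le\frac t{4|b|}.
\]
Thus $|A_uM\xi|\ge c\|A_u\|\|M\|$ on $X$ for $u\in\G_w$, and so
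\begin{equation}\label{du}
D'_u:=\int_X\big|g'(M\xi)-g_{uw}|A_uM\xi|^{ib}\big|^2d\nu(\xi)\le\frac{CD_{u,w}}{\|A_u\|^s\|M\|^s}.
\end{equation}
Put $\omega_u=A_u^*A_uy_1/|A_uy_1|^2$. Then $|\omega_u|\le1/t$ and $\ip{\omega_u}{y_1}=1$. By Taylor's formula,
\begin{equation}\label{taylor}
\log|A_u(y_1+h(\xi))|=\log|A_uy_1|+\ip{\omega_u}{h(\xi)}+O(b^{-2})\qquad\mbox{on }X .
\end{equation}

Fix $u\in\G_w$ and put $y'=y_2-\ip{\omega_u}{y_2}y_1$. Then $|y'|\ge1$ and $|y_1\wedge y'|=1$. Let $\G(u)$ consist of those $u'\in\G_w$ which are also good for $y'$. They have probability at least $1/2$, so $\sum_{u'\in\G(u)}\|A_{u'}\|^s\ge c$. For $u'\in\G(u)$, the inequality $|\ip p{p'}|\ge|p||p'|-|p\wedge p'|$ gives
\[
|\ip{\omega_{u'}-\omega_u}{y_2}|=|\ip{\omega_{u'}}{y'}|=\frac{|\ip{A_{u'}y_1}{A_{u'}y'}|}{|A_{u'}y_1|^2}\ge t^2-\theta^m\ge\frac{t^2}2 .
\]
Consider the phase $\Psi(\xi)=b\log(|A_uM\xi|/|A_{u'}M\xi|)$. By \eqref{taylor}, on $X$
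\[
\Psi(\xi)=\mathrm{const}+\frac{\ip\chi\xi}{\ip{v_1}\xi}+O(|b|^{-1}),\qquad\chi=b\sum_{l\ge2}\frac{\sigma_l}{\sigma_1}\ip{\omega_u-\omega_{u'}}{y_l}\,v_l .
\]
The term $l=2$ shows that $|\chi|\ge c$. On the other hand $|\chi|\le2\tau/t=t_0/2$, so the fraction $\ip\chi\xi/\ip{v_1}\xi$ has modulus at most $1/2$ on $X$.

Let $\beta$ be the value of this fraction at a point $\xi'\in X$. Since $\chi\perp v_1$, we have $|\chi-\beta v_1|\ge|\chi|$. Apply Lemma \ref{two} to $v_1$ and to the direction of $\chi-\beta v_1$. It shows that the fraction differs from $\beta$ by at least $t_0|\chi|$ on a subset of $X$ of measure at least $t_0$. Consequently, for large $|b|$,
\[
\int_X\int_X|\exp(i\Psi(\xi))-\exp(i\Psi(\xi'))|^2\,d\nu(\xi)\,d\nu(\xi')\ge c .
\]
By the triangle inequality, $\int_X|g_{uw}\exp(i\Psi)-g_{u'w}|^2d\nu\le2D'_u+2D'_{u'}$. The last two estimates imply
\[
|g_{uw}|^2\le C(D'_u+D'_{u'}).
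\]
Multiply this by $\|A_u\|^s\|A_{u'}\|^s\|M\|^s$, and sum over $u'\in\G(u)$ and $u\in\G_w$. In view of \eqref{du} and $\sum_{|u|=m}\|A_u\|^s\le C$, we obtain \eqref{low2}.
\end{proof}

\subsection{The resolvent at high frequencies}

\begin{prop}\label{dol}
There are $\varepsilon_0\in(0,1/4)$ and $b_0$ such that $I-L_z$ is invertible and $\|(I-L_z)^{-1}\|_\B\le Cb^2$ whenever $s-\varepsilon_0\le a\le5/2$ and $|b|\ge b_0$.
\end{prop}

\begin{proof}
First let $a=s$. Choose $\eta>0$ with $\theta_2+\eta C_1<1$. Then choose a large multiple $m$ of $k$ with $\theta^{\gamma m/2}+\eta\theta_1^{m/k}\le\eta/2$. By Lemmas \ref{LY2} and \ref{canc}, $Q^m$ contracts the quantity $\|g\|_2+\eta|b|^{-\gamma/2}\V(g)$ by a factor smaller than one and independent of large $|b|$. Multiplication by $e$ is an automorphism of $\B$, so for some $\theta_3<1$
\begin{equation}\label{L1}
\int|L_z^nf|\,d\nu\le C\theta_3^n\|f\|_\B .
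\end{equation}

Next we pass to the supremum norm. If $x,\xi$ are unit vectors and $|M\xi|\ge t_0\|M\|$, then \eqref{proj} gives
\[
|f(Mx)|\le C|f(M\xi)|+C\|M\|^sq(M)^\alpha[f]_\alpha .
\]
These $\xi$ have $\nu$--measure at least $t_0$. Integrating over them and summing over $M=A_w$, we get
\begin{equation}\label{sup}
|L_z^nf|_\infty\le C\int|f|\,d\nu+C\theta^n\|f\|_\B .
\end{equation}
Split $n$ into three nearly equal parts and apply \eqref{L1}, \eqref{sup} and \eqref{LY} in turn. As $\|L_z^n\|_\B\le C|b|$ for all $n$, the result is
\[
\|L_{s+ib}^n\|_\B\le Cb^2\theta_4^n,\qquad\mbox{with }\theta_4<1 .
\]

By \eqref{crude} we have $\|L_z^n\|_\B\le C|z|N^n$ in the whole strip. Apply the two-constants theorem to the subharmonic function $\log\|L_z^n\|_\B$ on the left and right halves of the disc of radius $1/4$ centred at $s+ib$. Seen from $a+ib$, the circular part of the boundary has harmonic measure $O(|a-s|)$. Hence $\|L_{a+ib}^n\|_\B\le Cb^2\theta_5^n$ with $\theta_5<1$, provided that $|a-s|\le\varepsilon_0$ and $\varepsilon_0$ is small. For $a\ge s+\varepsilon_0$ we use $\|L_z^n\|_\B\le C|z|\rho^{n\varepsilon_0}$. Summing over $n$ finishes the proof.
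\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{res} and Lemma \ref{mellin}, the $\B$--valued function $\zeta_z$ continues meromorphically across the line $a=s$, with no pole on it other than $s$. Lemma \ref{order} shows that $\zeta_a(x)\asymp(a-s)^{-1}$ as $a\downarrow s$, uniformly in $x\in\PP$. So the pole is simple and its residue is positive. Since $(I-L_z)\zeta_z=\widehat R_z$, the residue is fixed by $L_s$. It therefore equals $c_*e$ with $c_*>0$. The function $t\mapsto\Phi(tx)$ is nondecreasing, so the Wiener--Ikehara theorem gives
\begin{equation}\label{vec}
\lim_{t\to\infty}t^{-s}\Phi(tx)=c_*e(x)\qquad\mbox{for every }x\in H .
\end{equation}

Now let $\|B\|=1$, which is no restriction. Fix $n$, and put $x_w=x(A_wB)$ for $|w|=n$. For any $M$ we have $0\le e(M)-e(x(M))\le C\sigma_1(M)^{s-1}\sigma_2(M)$. Also $\sigma_l(A_wB)\le\sigma_l(A_w)$ and $\sum_{|w|=n}e(A_wB)=e(B)$. Thus Lemma \ref{gap} gives
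\begin{equation}\label{approx}
\Big|\sum_{|w|=n}e(x_w)-e(B)\Big|\le C\theta^n,\qquad\sum_{|w|=n}\sigma_2(A_wB)^s\le C\theta^n .
\end{equation}
Iterate Lemma \ref{brack} $n$ times, and apply Lemma \ref{rank} with $\eta=\theta^{n/2}$ to each matrix $tA_wB$. We obtain
\begin{equation}\label{sand}
\sum_{|w|=n}\Phi(tx_w)\le\Phi(tB)\le\sum_{|w|=n}\Phi\big((1+\eta)tx_w\big)+C\theta^{n/2}t^s+m_0N^n .
\end{equation}
By \eqref{vec} and \eqref{approx}, every limit point of $t^{-s}\Phi(tB)$ lies within $C\theta^{n/2}$ of $c_*e(B)$. Since $n$ is arbitrary and $\N_B(\lambda)=\Phi(\sqrt\lambda B)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use Propositions \ref{res} and \ref{dol}. After decreasing $\varepsilon_0$, the function $\zeta_z$ is meromorphic near the strip $s-\varepsilon_0\le a\le5/2$, and $s$ is its only pole there. Moreover, $|\zeta_z|_\infty\le Cb^2$ for $|b|\ge b_0$.

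Let $\psi\ge0$ be a smooth function supported in $[-1,1]$ with integral $1$, and put $\widehat\psi(z)=\int\psi(v)\exp(zv)\,dv$. Then $|\widehat\psi(z)|\le C(1+|z|)^{-4}$ when $\Re z$ is bounded. Take a unit vector $x$, $t\ge1$ and $0<\eta\le1$. Mellin inversion and a shift of the contour to $a=s-\varepsilon_0$ give
\begin{align*}
\int\Phi\big(t\exp(\eta v)x\big)\psi(v)\,dv&=\frac1{2\pi i}\int_{\Re z=5/2}\zeta_z(x)\,t^z\widehat\psi(\eta z)\,dz\\
&=c_*e(x)t^s\widehat\psi(\eta s)+O(\eta^{-3}t^{s-\varepsilon_0}).
\end{align*}
The left side lies between $\Phi(t\exp(-\eta)x)$ and $\Phi(t\exp(\eta)x)$, and $\widehat\psi(\eta s)=1+O(\eta)$. With $\eta=t^{-\varepsilon_0/4}$ we conclude that
\[
|\Phi(x)-c_*e(x)|\le C|x|^{s-\varepsilon_0/4}
\]
for large $|x|$. For bounded $|x|$ this follows from Lemma \ref{order}. Substituting it in \eqref{sand} and using \eqref{approx}, we get for $\|B\|=1$ and $t\ge1$
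\[
|\Phi(tB)-c_*e(B)t^s|\le C\theta^{n/2}t^s+CN^nt^{s-\varepsilon_0/4}.
\]
It remains to take $n=\lfloor\varepsilon_0\log t/(8\log N)\rfloor$ and $t=\sqrt\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $V_0=\{p_1,\dots,p_{d+1}\}$, and number the maps so that $F_j$ fixes $p_j$ for $j\le d+1$. It is enough to show that the matrices $A_1,\dots,A_{d+1}$ satisfy (II). Indeed, they then satisfy (I), and (I) persists when more matrices are added. So does (II) if the added matrices are invertible.

Let $h_j$ be the harmonic function whose boundary values are the indicator of $p_j$. These functions span $H$, and the cosine of the angle between any two of them is $-1/d$. By symmetry, the matrix of $A_1$ in the basis $h_2,\dots,h_{d+1}$ has diagonal entries $\alpha_1=h_2(F_1p_2)$ and off-diagonal entries $\alpha_2=h_3(F_1p_2)$. Hence
\[
A_j=(\alpha_1-\alpha_2)I+d\,\alpha_2P_j,\qquad j\le d+1,
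\]
where $P_j$ is the orthogonal projection onto $\R h_j$. We claim that $\alpha_1>\alpha_2>0$.

Identify $V_1$ with the set of vectors $(n_1,\dots,n_{d+1})$ of nonnegative integers with sum $\ell$. Two vectors are neighbours if they differ by moving one unit from one coordinate to another. A harmonic function has the mean value property on $V_1\setminus V_0$. The point $F_1p_2=(\ell-1,1,0,\dots,0)$ can be joined to $p_3$ by a path meeting $V_0$ only at its end, so $\alpha_2>0$.

The function $f=h_2-h_3$ is odd under the exchange of $n_2$ and $n_3$. Let $U=\{n_2>n_3\}$, so that $U\cap V_0=\{p_2\}$. A neighbour of a point of $U$ lies in $U$, or has $n_2=n_3$, or is the mirror image of that point. Suppose that $\min_Uf\le0$. At a point where this minimum is attained, no neighbour has a smaller value, so all neighbours have the same value. Moving units to the second coordinate, we reach $p_2$, where $f=1$. This contradiction shows that $\alpha_1-\alpha_2=f(F_1p_2)>0$.

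So $A_1,\dots,A_{d+1}$ are invertible and proximal. Suppose that they preserve a finite union of nonzero subspaces, and let $W$ be a maximal member of it. Some power of each $A_j$ preserves $W$, and hence so does $P_j$. Since $P_jW\ne\{0\}$ for some $j$, we have $h_j\in W$. No two of the functions $h_j$ are orthogonal, so $W$ contains all of them and $W=H$.
\end{proof}

\end{document}
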